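\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[A short proof of strong subconvexity]{A short proof of strong subconvexity for self-dual $\mathrm{GL}(3)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bound of Lin, Nunes, and Qi for the first moment of $\GL(3)\times\GL(2)$ $L$-functions over short spectral intervals. It uses no approximate functional equation, no dyadic decomposition, and no stationary phase. The test function has transforms that are products of gamma functions, and the dual weight is estimated only in mean square, by Plancherel's theorem.
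\end{abstract}

\maketitle

\section{Introduction}

Fix a self-dual Hecke--Maass cusp form $\phi$ for $\SL(3,\Zz)$, and let $f_j$ run through an orthonormal basis of Hecke--Maass cusp forms for $\SL(2,\Zz)$, with Laplace eigenvalues $1/4+t_j^2$, $t_j>0$. The estimates
\[
|L(1/2+it,\phi)|^2\ll_{\phi,\eps}(1+|t|)^{\theta+\eps},\qquad L(1/2,\phi\times f_j)\ll_{\phi,\eps}t_j^{\theta+\eps}
\]
hold with $\theta=3/2$ by convexity. Xiaoqing Li \cite{Li} reduced this to $11/8$ by bounding a first moment, in the manner of Conrey and Iwaniec \cite{CI}, and invoking Lapid's theorem \cite{Lapid} that
\begin{equation}\label{eq:Lapid}
L(1/2,\phi\times f_j)\ge 0 .
\end{equation}
The same method gave $4/3$ in the hands of McKee, Sun, and Ye \cite{MSY}, then $5/4$ in those of Nunes \cite{Nunes}, and then $6/5$ in those of Lin, Nunes, and Qi \cite{LNQ}. Forms that are not self-dual are treated by the delta method; see for instance Munshi \cite{Munshi} and Han \cite{Han}.

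\subsection{Statement of results}
The exponent $6/5$ comes from the case $M=T^{1/5}$ of the following theorem, which is \cite[Theorem 1.1]{LNQ}. Our purpose is to give it a simpler proof.

\begin{thm}[Lin--Nunes--Qi]\label{thm:main}
Let $\eps>0$, let $T$ be large, and let $T^{\eps}\le M\le T^{1-\eps}$. Then
\begin{equation}\label{eq:main}
\sum_{|t_j-T|\le M}L(1/2,\phi\times f_j)+\int_{T-M}^{T+M}|L(1/2+it,\phi)|^2dt\ll_{\phi,\eps}MT^{1+\eps}+\frac{T^{5/4+\eps}}{M^{1/4}} .
\end{equation}
\end{thm}

Besides \eqref{eq:Lapid} and standard facts on $L$-functions and special functions, we quote only the Kuznetsov and Voronoi formulae. Each is applied once.

\subsection{Remarks on the earlier proofs}
The proof in \cite{LNQ} starts from approximate functional equations and needs both the $J$-Bessel and the $K$-Bessel term of the Kuznetsov formula. Its analytic core is Young's stationary phase analysis \cite[\S\S 7, 8]{Young} of the Bessel integrals, of their Hankel transforms, and of a Mellin transform of the latter.

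Kwan \cite{Kwan} and Humphries and Khan \cite[Theorem 3.1]{HK} proved exact reciprocity formulae, since extended to number fields by Wu \cite{Wu} and Yang \cite{Yang}. These express a smoothed first moment as a main term plus a dual moment
\begin{equation}\label{eq:dual}
\int_{-\infty}^{\infty}L(1/2+it,\phi)\,\zeta(1/2-it)\,\mathcal H(t)\,dt .
\end{equation}
Humphries and Khan remark that one recovers the bound of \cite{LNQ} by localizing the opposite-sign test function and determining the size and support of $\mathcal H$. A full proof by reciprocity, of a more general hybrid bound, is due to Ganguly, Humphries, Lin, and Nunes \cite{GHLN}, who estimate $\mathcal H$ by stationary phase in several variables.

All these proofs of \eqref{eq:main} rest on a \emph{pointwise} estimate: the dual weight is essentially bounded by $M$ and supported on $|t|\le T/M$. We show that this estimate is not needed.

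\subsection{Method of the paper}
By positivity it is enough to treat $M=T^{1/5}$. Write $U=T/M$. We use the opposite-sign Kuznetsov formula alone, and we weight the Kloosterman sums by a multiple of
\[
x^{2k}K_{2iT}(x),\qquad k=M^2 .
\]
Its Bessel transform and its Mellin transform are both products of gamma functions. The first is visibly positive, and Stirling's formula gives all that we need about either.

After the Voronoi formula, the moment is a main term plus $\sum_n A(1,n)g(n)$. Here $A(1,n)$ are the coefficients of $L(s,\phi)$, and $g$ has Mellin transform $\widetilde\Psi(z)\zeta(1-z)$, where
\[
\Psi(x)=e(x)W^+(x)+e(-x)W^-(x)
\]
and $W^{\pm}$ are Hankel transforms whose Mellin transforms are explicit. The factors $e(\pm x)$ are what makes $\widetilde\Psi$ hard to bound pointwise, but they do not change $L^2$ norms. So Plancherel's theorem gives the mean square of $\widetilde\Psi$ at once.

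To use such a bound directly in \eqref{eq:dual}, we would need the integral of $|\zeta L|^2$ over $|t|\le U$ to be $O(U^{3/2+\eps})$, while the large sieve gives only $O(U^{2+\eps})$. We therefore apply Cauchy--Schwarz to the sum over $n$ instead, and compare the resulting sum of $|g(n)|^2$ with an integral. This produces two terms. One is a mean square on the line $\Re z=1/2+\eps$ and the other is a mean square on the line $\Re z=1+\eps$. On each line the convexity bound for $\zeta$ suffices.

\subsection{Remarks on the ingredients}
The use of the opposite-sign formula alone, when the odd forms have vanishing central values, goes back to Motohashi \cite[Chapter 3]{Mot}. The substitution $r=cn_2$ and the reversed Voronoi formula are taken from \cite{LNQ}; see also Miller and Zhou \cite{MZ}. Replacing the approximate functional equation by analytic continuation follows \cite{HK}. Our identity \eqref{eq:identity} is a variant of the formulae in \cite{Kwan,HK}, and we prove it in full. Test functions of our shape arise classically from the inner product of two Poincar\'e series \cite[Chapter 2]{Mot}. The comparison of a sum with an integral is Gallagher's \cite{Gal}.

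What we add is the choice $k=M^2$, which localizes the classical test function to a short interval, and the mean square argument of \S\S\ref{sec:Hankel}--\ref{sec:end}. This argument does not involve the second moment of $L(1/2+it,\phi)$. Unlike the pointwise approach, it therefore gains nothing from improved bounds for that moment, such as the one in \cite{DLY}.

\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$, $\widetilde F(z)=\int_0^\infty F(x)x^{z-1}dx$, and $\vartheta=x\,d/dx$. Unless we say otherwise, implied constants depend at most on $\phi$ and $\eps$.

\section{Preliminaries}

\subsection{The opposite-sign Kuznetsov formula}
Write
\[
f_j(x+iy)=\sqrt y\sum_{n\ne0}\rho_j(n)K_{it_j}(2\pi|n|y)e(nx).
\]
Let $\lambda_j(n)$ be the Hecke eigenvalues of $f_j$, and let $\epsilon_j$ be $1$ or $-1$ according as $f_j$ is even or odd. Put
\[
\tau_{it}(n)=\sum_{ab=n}(a/b)^{it},\qquad \omega_j=\frac{|\rho_j(1)|^2}{\cosh \pi t_j},\qquad \omega(t)=\frac1{\pi|\zeta(1+2it)|^2}.
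\]
Trivially $\lambda_j(n),\tau_{it}(n)\ll n^{1/2+\eps}$. The weights satisfy $\sum_{t_j\le Y}\omega_j\ll Y^2$ and $\omega(t)\ll(1+|t|)^{\eps}$, and also
\begin{equation}\label{eq:omega}
\omega_j\gg t_j^{-\eps},\qquad \omega(t)\gg t^{-\eps}\quad(t\ge1);
\end{equation}
see \cite[Chapter 2]{Mot}, \cite[Theorem 2]{Iw}, and \cite[Chapter III]{Tit}. The next lemma is a special case of \cite[Theorem 2.5]{Mot}; see also \cite[\S3.3]{BK}.

\begin{lem}\label{lem:Kuz}
Let $H$ be smooth on $(0,\infty)$, with $x^lH^{(l)}(x)\ll_H\min\{x,x^{-3}\}$ for $0\le l\le3$, and put
\begin{equation}\label{eq:hdef}
h(t)=2\cosh(\pi t)\int_0^\infty H(x)K_{2it}(x)\frac{dx}{x}.
\end{equation}
Then, for $n\ge1$,
\[
\sum_j\epsilon_j\omega_jh(t_j)\lambda_j(n)+\int_{-\infty}^\infty\omega(t)h(t)\tau_{it}(n)\,dt=\sum_{c=1}^\infty\frac{S(n,-1;c)}{c}H\Big(\frac{4\pi\sqrt n}{c}\Big).
\]
\end{lem}

\subsection{The $L$-functions}\label{sec:L}
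For the facts in this subsection see \cite[Chapters 6, 7, 12]{Gold}, \cite[Chapter 5]{IK}, and \cite{JPSS}. The coefficients $A(n_1,n_2)=A(n_2,n_1)$ of $\phi$ are real, and
\begin{equation}\label{eq:RS}
\sum_{n_1n_2^2\le Y}|A(n_1,n_2)|^2\ll Y .
\end{equation}
The Langlands parameters of $\phi$ are $(\mu,0,-\mu)$, where $|\Re\mu|<1/2$. Put
\[
\gamma(s)=\pi^{-3s/2}\,\Gamma\Big(\frac{s+\mu}2\Big)\Gamma\Big(\frac s2\Big)\Gamma\Big(\frac{s-\mu}2\Big).
\]
Both $L(s,\phi)=\sum_nA(1,n)n^{-s}$ and $\gamma(s)L(s,\phi)$ are entire, and
\begin{equation}\label{eq:FE}
\gamma(s)L(s,\phi)=\gamma(1-s)L(1-s,\phi).
\end{equation}
Since $\gamma$ has a pole at the origin,
\begin{equation}\label{eq:zero}
L(0,\phi)=0 .
\end{equation}

For $\Re s>3/2$ we have the absolutely convergent series
\begin{equation}\label{eq:series}
\begin{split}
L(s,\phi\times f_j)&=\sum_{n_1,n_2\ge1}\frac{A(n_1,n_2)\lambda_j(n_1)}{(n_1n_2^2)^s},\\
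L(s+it,\phi)L(s-it,\phi)&=\sum_{n_1,n_2\ge1}\frac{A(n_1,n_2)\tau_{it}(n_1)}{(n_1n_2^2)^s}.
\end{split}
\end{equation}
The left sides are entire in $s$. By convexity they grow at most polynomially in $t_j$ and $t$, locally uniformly in $s$. The root number of $L(s,\phi\times f_j)$ is $\epsilon_j$, so its central value vanishes when $f_j$ is odd. Thus
\begin{equation}\label{eq:sign}
\epsilon_jL(1/2,\phi\times f_j)=L(1/2,\phi\times f_j).
\end{equation}

\subsection{The Voronoi summation formula}
For an integer $r\ge1$ and $\Re s>1$ define
\begin{align*}
B_\pm(s;r)&=\sum_{n_2\mid r}\sum_{n_1=1}^\infty\frac{n_2A(n_1,n_2)S(n_1,\pm1;r/n_2)}{(n_1n_2^2)^s},\\
D_\pm(s;r)&=\sum_{n=1}^\infty\frac{A(1,n)e(\pm n/r)}{n^s}.
\end{align*}
The following is the formula of Miller and Schmid \cite{MS}, written for Dirichlet series as in \cite[\S4]{BK} and split into its even and odd parts.

\begin{lem}\label{lem:Vor}
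The functions $B_\pm(s;r)$ and $D_\pm(s;r)$ are entire in $s$ and of polynomial growth in vertical strips. For $\delta\in\{0,1\}$,
\begin{multline*}
B_+(1-z;r)+(-1)^\delta B_-(1-z;r)\\
=i^\delta r^{3z-1}\frac{\gamma(z+\delta)}{\gamma(1-z+\delta)}\big(D_+(z;r)+(-1)^\delta D_-(z;r)\big).
\end{multline*}
\end{lem}

Subtracting the case $\delta=1$ from the case $\delta=0$ gives
\begin{equation}\label{eq:Vor}
B_-(1-z;r)=r^{3z-1}\sum_\pm G^\pm(z)D_\pm(z;r),
\end{equation}
where
\[
G^\pm(z)=\frac12\Big(\frac{\gamma(z)}{\gamma(1-z)}\mp i\,\frac{\gamma(1+z)}{\gamma(2-z)}\Big).
\]
These functions are holomorphic for $\Re z\ge1/2$, and by Stirling's formula
\begin{equation}\label{eq:G}
G^\pm(z)\ll|z|^{3\Re z-3/2}\qquad(1/2\le\Re z\le10).
\end{equation}

\subsection{Stirling's formula}
Uniformly for $x\ge1$ and real $y\neq 0$, Stirling's formula gives
\[
|\Gamma(x+iy)|\asymp|x+iy|^{x-1/2}e^{-\pi|y|/2-\Delta},\qquad \Delta=x-|y|\arctan\frac x{|y|}.
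\]
Since $0\le\Delta\le x^3/(3y^2)$, we have for $x\ge 1$
\begin{align}
|\Gamma(x+iy)|&\ll|x+iy|^{x-1/2}e^{-\pi|y|/2}&&\text{for all real }y,\label{eq:St1}\\
|\Gamma(x+iy)|&\asymp|y|^{x-1/2}e^{-\pi|y|/2}&&\text{if }x^3\le y^2.\label{eq:St2}
\end{align}

\subsection{Plancherel's theorem and Gallagher's inequality}
Put
\[
\|F\|_\sigma^2=\int_0^\infty|F(x)|^2x^{2\sigma-1}dx,
\]
so that $\|x^aF\|_\sigma=\|F\|_{\sigma+a}$. Suppose that $F$ is the inverse Mellin transform of $\widetilde F$ along the line $\Re z=\sigma>0$, and that $z^l\widetilde F(z)$ is bounded and integrable on that line. Then $F$ is of class $C^l$, and Plancherel's theorem gives
\begin{equation}\label{eq:Pl}
\|\vartheta^lF\|_\sigma^2=\frac1{2\pi}\int_{(\sigma)}|z^l\widetilde F(z)|^2\,|dz| .
\end{equation}

If $F$ is of class $C^1$, then $|F(n)|^2\le|F(y)|^2+2\int_n^{n+1}|FF'|$ for $n\le y\le n+1$. Integrating over $y$ and summing over $n$, we get Gallagher's inequality
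\begin{equation}\label{eq:Gal}
\sum_{n=1}^\infty|F(n)|^2\le\int_0^\infty|F(y)|^2dy+2\int_0^\infty|F(y)F'(y)|\,dy .
\end{equation}

\section{Initial steps}

Except in the deduction of Theorem \ref{thm:main} below, we assume from now on that $10\le M\le T^{1/3}$. We put
\[
k=M^2,\qquad U=\frac TM,\qquad X=\frac{U^3}{T^2}=\frac T{M^3}.
\]
Then $k\ge100$, $k^3\le T^2$, $kM\le T$, and $1\le X\le U$.

\subsection{Choosing the test function}
Let
\[
H(x)=\frac{2M}{|\Gamma(k+iT)|^2}\Big(\frac x2\Big)^{2k}K_{2iT}(x),\qquad P(s)=\int_0^\infty H(4\pi\sqrt y)\,y^{s-1}dy .
\]
Each $x^lK_{2iT}^{(l)}(x)$ is bounded near $0$ and decays exponentially at infinity, so Lemma \ref{lem:Kuz} applies to $H$. For $\Re s>0$ and real $t$ we have \cite[6.561.16, 6.576.4]{GR}
\begin{align*}
\int_0^\infty K_{2iT}(x)\Big(\frac x2\Big)^{2s}\frac{dx}x&=\frac14\,\Gamma(s+iT)\Gamma(s-iT),\\
\int_0^\infty K_{2iT}(x)K_{2it}(x)\Big(\frac x2\Big)^{2s}\frac{dx}x&=\frac1{8\Gamma(2s)}\prod_{\pm,\pm}\Gamma(s\pm iT\pm it).
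\end{align*}
Hence $P$ and the transform \eqref{eq:hdef} are given by
\begin{align}
P(s)&=M\,\frac{\Gamma(k+s+iT)\Gamma(k+s-iT)}{(2\pi)^{2s}\,|\Gamma(k+iT)|^2}\qquad(\Re s>-k),\label{eq:P}\\
h(t)&=M\cosh(\pi t)\,\frac{|\Gamma(k+iT+it)\Gamma(k+iT-it)|^2}{2\,\Gamma(2k)\,|\Gamma(k+iT)|^2}.\label{eq:h}
\end{align}
In particular $h$ is positive on the real line and decays exponentially.

\begin{lem}\label{lem:test}
We have $h(t)\gg1$ for $|t-T|\le M$. For $|\sigma|\le20$ and real $v$,
\begin{equation}\label{eq:Pbound}
P(\sigma+iv)\ll MT^{2\sigma}e^{-|v|/U}.
\end{equation}
\end{lem}

\begin{proof}
Let $y=T-t$ with $|y|\le M$. By \eqref{eq:St2} and $kM\le T$,
\[
\cosh(\pi t)\frac{|\Gamma(k+iT+it)|^2}{|\Gamma(k+iT)|^2}\asymp\Big(2-\frac yT\Big)^{2k-1}\asymp4^k .
\]
Since $y^2\le k$, the product formula for the gamma function gives
\[
\frac{|\Gamma(k+iy)|^2}{\Gamma(k)^2}=\prod_{l=0}^\infty\Big(1+\frac{y^2}{(k+l)^2}\Big)^{-1}\ge e^{-y^2/(k-1)}\gg1 .
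\]
Finally $\Gamma(k)^2/\Gamma(2k)\asymp4^{-k}k^{-1/2}=4^{-k}/M$. Multiplying these three estimates proves the first claim.

For the second, put $x=k+\sigma$, $\alpha=x/T$, and $\beta=|v|/T$. Then $x-1/2\ge k/2$, $\alpha\le1/8$, and $x\alpha^2\ll1$. We apply \eqref{eq:St1} to the numerator of \eqref{eq:P} and \eqref{eq:St2} to the denominator, and obtain
\[
P(\sigma+iv)\ll MT^{2\sigma}Q^{x-1/2}e^{-\pi\max\{|v|-T,0\}},\qquad Q=|1+(\alpha+i\beta)^2| .
\]
If $\beta^2\le3/2$, then
\[
Q^2=(1-\beta^2)^2+2\alpha^2(1+\beta^2)+\alpha^4\le1-\beta^2/2+6\alpha^2\le e^{6\alpha^2-\beta^2/2},
\]
and so $Q^{x-1/2}\ll e^{-k\beta^2/8}=e^{-v^2/(8U^2)}\ll e^{-|v|/U}$. If $\beta^2>3/2$, then $Q\le(1+\beta)^2\le e^{2\beta}$ and $\pi(|v|-T)\ge|v|/2$, and so
\[
Q^{x-1/2}e^{-\pi(|v|-T)}\le e^{2\alpha|v|-|v|/2}\le e^{-|v|/4}\le e^{-|v|/U}.\qedhere
\]
\end{proof}

For complex $w$ define
\begin{multline*}
\mathcal M(w)=\sum_j\epsilon_j\omega_jh(t_j)L(w,\phi\times f_j)\\
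+\int_{-\infty}^\infty\omega(t)h(t)L(w+it,\phi)L(w-it,\phi)\,dt .
\end{multline*}
This function is entire, by \S\ref{sec:L} and the exponential decay of $h$. The rest of the paper proves the following.

\begin{prop}\label{prop:main}
For $10\le M\le T^{1/3}$,
\[
\mathcal M(1/2)=P(1/2)L(1,\phi)+O\Big(\frac{T^{5/4+\eps}}{M^{1/4}}+\frac{T^{3/2+\eps}}{M^{3/2}}\Big).
\]
\end{prop}

\begin{proof}[Deduction of Theorem \ref{thm:main}]
Denote the left side of \eqref{eq:main} by $\mathcal S(T,M)$. By \eqref{eq:Lapid} and \eqref{eq:sign}, the terms and the integrand of $\mathcal M(1/2)$ are all non-negative. By \eqref{eq:Pbound} we have $P(1/2)\ll MT$. So Proposition \ref{prop:main} with $M=T^{1/5}$, together with \eqref{eq:omega} and the lower bound for $h$, gives
\[
\mathcal S(T,T^{1/5})\ll T^{6/5+\eps}.
\]
If $M\le T^{1/5}$, then $\mathcal S(T,M)\le\mathcal S(T,T^{1/5})$ and $T^{6/5}\le T^{5/4}/M^{1/4}$. If $T^{1/5}<M\le T/2$, we cover $[T-M,T+M]$ by $O(M/T^{1/5})$ intervals $[Y-Y^{1/5},Y+Y^{1/5}]$ with $Y\asymp T$, and find that $\mathcal S(T,M)\ll MT^{1+\eps}$.
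\end{proof}

In the remainder of this section we derive an exact formula for $\mathcal M(1/2)$. The estimates here only justify convergence, so their implied constants may depend on $T$ and $M$, and locally uniformly on $w$.

\subsection{Applying the Kuznetsov formula}
Let $3/2<\Re w<2$. Inserting \eqref{eq:series} and applying Lemma \ref{lem:Kuz}, we get
\[
\mathcal M(w)=\sum_{n_1,n_2,c\ge1}\frac{A(n_1,n_2)}{(n_1n_2^2)^w}\,\frac{S(n_1,-1;c)}c\,H\Big(\frac{4\pi\sqrt{n_1}}c\Big).
\]
The triple sum converges absolutely, because the sum over $c$ is majorized by $\sum_c\min\{1,n_1/c^2\}\ll\sqrt{n_1}$. We group the terms according to $r=cn_2$, so that $n_1/c^2=n_1n_2^2/r^2$. Mellin inversion, for each $r$ separately, gives
\begin{equation}\label{eq:afterK}
\mathcal M(w)=\sum_{r=1}^\infty\frac1{2\pi i}\int_{(0)}P(s)\,r^{2s-1}B_-(w+s;r)\,ds .
\end{equation}

\subsection{Applying the Voronoi formula}
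In each integral in \eqref{eq:afterK} we put $s=1-w-z$ and move the contour to $\Re z=2$. This is allowed by Lemma \ref{lem:Vor} and \eqref{eq:Pbound}, and no pole is crossed. We then apply \eqref{eq:Vor} and expand $D_\pm(z;r)$. The result is
\begin{equation}\label{eq:afterV}
\mathcal M(w)=\sum_{r=1}^\infty\frac1{r^{2w}}\sum_{n=1}^\infty A(1,n)\Psi_w\Big(\frac nr\Big),\qquad\Psi_w(x)=\sum_\pm e(\pm x)W_w^\pm(x),
\end{equation}
with the Hankel transforms
\begin{equation}\label{eq:W}
W_w^\pm(x)=\frac1{2\pi i}\int_{(2)}P(1-w-z)G^\pm(z)x^{-z}dz .
\end{equation}

The functions $W^\pm_w$ and $\Psi_w$ are defined and holomorphic in the wider strip
\begin{equation}\label{eq:strip}
1/4<\Re w<2 .
\end{equation}
For such $w$, by \eqref{eq:G} and \eqref{eq:Pbound}, the contour in \eqref{eq:W} can be moved to any line $\Re z=\sigma\in[1/2,10]$. Hence, for $0\le l\le5$,
\begin{equation}\label{eq:crude}
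\vartheta^lW_w^\pm(x)\ll\min\{x^{-1/2},x^{-10}\},\qquad\vartheta^l\Psi_w(x)\ll\min\{x^{-1/2},x^{-5}\}.
\end{equation}
It follows that $\widetilde\Psi_w(z)$ is holomorphic in $w$ and $z$ for $1/2<\Re z<5$. Five integrations by parts show that, locally uniformly in $\Re z$,
\begin{equation}\label{eq:decay}
\widetilde\Psi_w(z)\ll|z|^{-5}.
\end{equation}

\subsection{Passing to the central point}
For $3/2<\Re w<2$, Mellin inversion in \eqref{eq:afterV} gives
\[
\mathcal M(w)=\frac1{2\pi i}\int_{(2)}\widetilde\Psi_w(z)L(z,\phi)\zeta(2w-z)\,dz .
\]
If $w$ satisfies \eqref{eq:strip} and $2\le\Re z\le3$, then $\zeta(2w-z)\ll|z|^3$ away from the pole. So by \eqref{eq:decay} we may move the contour to $\Re z=3$, crossing the pole at $z=2w-1$:
\begin{equation}\label{eq:shifted}
\mathcal M(w)=\widetilde\Psi_w(2w-1)L(2w-1,\phi)+\frac1{2\pi i}\int_{(3)}\widetilde\Psi_w(z)L(z,\phi)\zeta(2w-z)\,dz .
\end{equation}
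The new integral is holomorphic in the whole strip \eqref{eq:strip}.

To continue the first term, write $e(\pm x)=1+(e(\pm x)-1)$ in the definition of $\Psi_w$. The Mellin transform of $W_w^++W_w^-$ is $P(1-w-z)\gamma(z)/\gamma(1-z)$. So, by \eqref{eq:FE}, the first term on the right of \eqref{eq:shifted} equals
\[
P(2-3w)L(2-2w,\phi)+L(2w-1,\phi)\sum_\pm\int_0^\infty\big(e(\pm x)-1\big)W_w^\pm(x)x^{2w-2}dx .
\]
This too is holomorphic in \eqref{eq:strip}, by \eqref{eq:crude} and the bound $e(\pm x)-1\ll\min\{x,1\}$. At $w=1/2$ its second summand vanishes by \eqref{eq:zero}.

We now set $w=1/2$, omit $w$ from the notation, and expand $L(z,\phi)$ in \eqref{eq:shifted}. This yields
\begin{equation}\label{eq:identity}
\mathcal M(1/2)=P(1/2)L(1,\phi)+\sum_{n=1}^\infty A(1,n)g(n),
\end{equation}
where
\begin{equation}\label{eq:g}
g(y)=\frac1{2\pi i}\int_{(\sigma)}\widetilde\Psi(z)\zeta(1-z)y^{-z}dz .
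\end{equation}
Initially $\sigma=3$, but by \eqref{eq:decay} we may take any $\sigma\in(1/2,3]$.

\section{The Hankel transform in mean square}\label{sec:Hankel}

From here on, implied constants are again independent of $T$ and $M$. The following lemma takes the place of the stationary phase analysis.

\begin{lem}\label{lem:L2}
For $1/2<\sigma\le2$ and $0\le a\le2$,
\[
\int_{(\sigma)}|z|^{2a}|\widetilde\Psi(z)|^2\,|dz|\ll M^2U^{2a+1}X^{2\sigma-1}.
\]
\end{lem}

\begin{proof}
The Mellin transform of $W^\pm$ is $P(1/2-z)G^\pm(z)$. Let $1/2\le\rho\le4$ and $l\in\{0,1,2\}$. By \eqref{eq:Pl}, \eqref{eq:G}, and \eqref{eq:Pbound},
\begin{align*}
\|\vartheta^lW^\pm\|_\rho^2&\ll M^2T^{2-4\rho}\int_{-\infty}^\infty(1+|v|)^{2l+6\rho-3}e^{-2|v|/U}dv\\
&\ll M^2T^{2-4\rho}U^{2l+6\rho-2}=M^2U^{2l+1}X^{2\rho-1}.
\end{align*}
Since $|e(\pm x)|=1$, it follows that $\|\Psi\|_\sigma^2\ll M^2UX^{2\sigma-1}$. Next,
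\[
|\vartheta^2\Psi|\ll\sum_\pm\big(|\vartheta^2W^\pm|+x|\vartheta W^\pm|+(x+x^2)|W^\pm|\big).
\]
Each factor $x$ raises the index of the norm by $1$. As $1\le X\le U$, we get
\[
\|\vartheta^2\Psi\|_\sigma^2\ll M^2UX^{2\sigma-1}\big(U^4+U^2X^2+X^2+X^4\big)\ll M^2U^5X^{2\sigma-1}.
\]
In view of \eqref{eq:Pl}, we have proved the cases $a=0$ and $a=2$. The general case follows from $|z|^{2a}\le U^{2a}(1+|z|^4/U^4)$.
\end{proof}

\section{End game: Gallagher's inequality}\label{sec:end}

Let $\mathcal E$ be the sum over $n$ in \eqref{eq:identity}, and let $0<\eps<1/4$. By Cauchy--Schwarz and \eqref{eq:RS},
\[
|\mathcal E|^2\le\sum_{n=1}^\infty\frac{|A(1,n)|^2}{n^{1+2\eps}}\cdot\sum_{n=1}^\infty n^{1+2\eps}|g(n)|^2\ll\sum_{n=1}^\infty|F(n)|^2,
\]
where $F(y)=y^{1/2+\eps}g(y)$. We have $|F'(y)|\le y^{-1/2+\eps}(|g(y)|+|\vartheta g(y)|)$. So \eqref{eq:Gal} and Cauchy--Schwarz give
\begin{equation}\label{eq:E}
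|\mathcal E|^2\ll\|g\|_{1+\eps}^2+\|g\|_{1/2+\eps}\big(\|g\|_{1/2+\eps}+\|\vartheta g\|_{1/2+\eps}\big).
\end{equation}

We compute these norms from \eqref{eq:Pl} and \eqref{eq:g}. The convexity bound \cite[\S5.1]{Tit} gives
\[
\zeta(1-z)\ll\begin{cases}|z|^{1/2+\eps}&\text{if }\Re z=1+\eps,\\ |z|^{1/4+\eps}&\text{if }\Re z=1/2+\eps.\end{cases}
\]
We apply Lemma \ref{lem:L2} with $a=1/2+\eps$ on the first line, and with $a=l+1/4+\eps$, $l\in\{0,1\}$, on the second. Since $UX\le T^2$, this gives
\[
\|g\|_{1+\eps}^2\ll T^{4\eps}M^2U^2X,\qquad\|\vartheta^lg\|_{1/2+\eps}^2\ll T^{4\eps}M^2U^{2l+3/2}.
\]
Inserting these bounds in \eqref{eq:E}, we conclude that
\[
|\mathcal E|^2\ll T^{4\eps}M^2\big(U^2X+U^{5/2}\big)=T^{4\eps}\Big(\frac{T^3}{M^3}+\frac{T^{5/2}}{M^{1/2}}\Big).
\]
As $\eps$ is arbitrary, this proves Proposition \ref{prop:main}, and with it Theorem \ref{thm:main}. \qed

\end{document}
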